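\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Front and wavenumber selection by a dynamic parameter ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study invasion fronts in the Fisher--KPP (FKPP) and complex Ginzburg--Landau (CGL) equations when the linear growth rate is an unbounded ramp $\mu(t)=\epsilon t+\mu_0$. Avery, Garcia-Lopez, Goh, Hosek and Shade located the FKPP front up to an error $o(t)$, and made formal predictions for the CGL front and the pattern behind it. We first reduce the FKPP error to $o(1/t)$, for all data supported in a half-line, and prove convergence to a supercritical wave. We then prove the CGL predictions for a class of step-like and compactly supported data of arbitrary size. For all dispersion coefficients $\alpha,\gamma$, the front is located to within its width $t^{-1/2}$. For all $\alpha$ and $|\gamma|\le\sqrt3$, the solution converges to a unique pattern-forming front, with explicit position and phase, and selects the predicted wavenumber. Finally, for $\mu_0=0$ and sufficiently small $\alpha,\gamma$, the local wavenumber follows the inviscid Burgers law on any prescribed fraction, less than one, of the wake. The CGL proofs use weighted energy estimates in place of a comparison principle, and assume no spectral stability.
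\end{abstract}

\section{Introduction}

When a parameter drifts through an instability, the state that emerges depends on the history of the drift. This happens on growing domains \cite{TLFK} and in slow passage through a Hopf bifurcation \cite{GKV}. If the initial disturbance is localized, the new state spreads behind an invasion front \cite{vS}. One then wants to know where the front is, what shape it has, and which pattern it leaves behind.

Avery, Garcia-Lopez, Goh, Hosek and Shade \cite{AGGHS} posed these questions for the ramp $\mu(t)=\epsilon t+\mu_0$, $\epsilon>0$, in the FKPP and CGL equations
\begin{align}
u_t&=u_{xx}+\mu(t)(u-u^2),\label{e:kpp}\\
A_t&=(1+\ri\alpha)A_{xx}+\mu(t)A-(1+\ri\gamma)|A|^2A.\label{e:cgl}
\end{align}
Their theorem concerns \eqref{e:kpp} with $\mu_0=0$ and step data. It places the front within $o(t)$ of $\sqrt{2\epsilon t^3}$, whereas the width of the front is of order $t^{-1/2}$. For \eqref{e:cgl} they derived the front position, the wavenumber at the interface, and a Burgers law for the wavenumber in the wake. These derivations are formal and are supported by simulations.

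Scalar equations with time-dependent coefficients have a large rigorous literature, for instance \cite{NR,HR}; see also \cite{LW} for logarithmic corrections in shifting environments. The sharpest result we know for \eqref{e:kpp} comes from probability. For step data and $\mu_0=0$, McKean's representation turns \eqref{e:kpp} into a branching Brownian motion with speed function $1-\sqrt{1-s}$. The theorem of Bovier and Hartung \cite[Thm.~1.2]{BH} then gives the limiting profile and the position up to $o(t^{-1/2})$. Neither comparison nor branching arguments apply to \eqref{e:cgl}. For constant parameters, selection without a comparison principle is known for pulled fronts with a constant wake \cite{AS} and for pushed pattern-forming fronts \cite{ACR}. These results start from suitably prepared data and rely on spectral stability of the front; see the review \cite{AHS}. Ramps in space are studied in \cite{GKPR}. The Burgers description of wave trains goes back to \cite{HK}, and has been justified for slowly modulated initial data, for example in \cite{DSSS,HRS}. To our knowledge, none of the CGL predictions of \cite{AGGHS} has been proved before.

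\paragraph{Overview of our results}
Theorem \ref{t:kpp} treats \eqref{e:kpp} for every $\mu_0\in\R$ and all data supported in a half-line. It gives the level sets up to $o(1/t)$, and up to $O(t^{-3/2})$ for step data. Our main results are Theorems \ref{t:cgl} and \ref{t:wake}, which concern \eqref{e:cgl}. Theorem \ref{t:cgl} locates the front for all $(\alpha,\gamma)$, including values for which all wave trains are unstable. For $|\gamma|\le\sqrt3$ it proves convergence to a pattern-forming front with the predicted wavenumber. Theorem \ref{t:wake} proves the Burgers law for small $(\alpha,\gamma)$, on a region containing of order $t^2$ wavelengths when $\alpha+\gamma\ne0$. The data need not be small, slowly modulated, or close to a front.

The mechanism is that the front moves faster, by a factor $3/\sqrt8$, than the spreading speed of the frozen equation. Its tail therefore depends on the nonlinearity only weakly, through an initial layer. The excess speed also produces a gap in an exponentially weighted norm, and this gap survives at the nonlinear level when the nonlinearity is monotone. In the wake we use a relative energy that is polynomial in the solution. It remains meaningful at zeros of $A$, which we cannot exclude near the origin.

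Several tools are borrowed. Exponential weights are used as in \cite{Sat,Dav}, and uniformly local estimates as in \cite{Mie}. The monotonicity of the cubic term for $|\gamma|\le\sqrt3$ is used as in \cite{OY}. The argument that the front has monotone modulus is a cone argument in the spirit of \cite{Smi}. The wake estimate combines relative entropy \cite{Daf} with weighted energies in moving frames \cite{Ris}.

Section \ref{s:pred} fixes notation and states the predictions. Section \ref{s:front} states and proves Theorems \ref{t:kpp} and \ref{t:cgl}. Section \ref{s:wake} treats the wake, and Section \ref{s:disc} discusses what remains open.

\section{Linear predictions for position, phase and wavenumber}\label{s:pred}

We write both equations as
\begin{equation}\label{e:gen}
A_t=dA_{xx}+\mu A-\mu^{2-q}N(A),\qquad N(A)=(1+\ri\gamma)|A|^qA,\qquad d=1+\ri\alpha .
\end{equation}
For CGL, $q=2$. For FKPP, $q=1$, $\alpha=\gamma=0$ and $A=u\in[0,1]$. Set $D=1+\alpha^2$, $M(t)=\int_0^t\mu$ and, for large $t$,
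\[
\varrho=\mu^{(q-1)/2},\qquad \sigma=\sqrt{4DtM},\qquad r_*=\frac{\sigma}{2Dt}.
\]
Here $\varrho$ is the natural amplitude and $\sigma$ is the leading-order position found in \cite{AGGHS}. We use the kernels
\[
G_t(x)=(4\pi dt)^{-1/2}\re^{-x^2/(4dt)},\qquad g_t(x)=(4\pi Dt)^{-1/2}\re^{-x^2/(4Dt)},\qquad |G_t|=D^{1/4}g_t .
\]

\subsection{Initial data and the leading edge}
For initial data $A_0$, let $\hat A_0(\nu)=\int\re^{\nu y}A_0(y)\rd y$ and $I(r)=\int\re^{ry}|A_0(y)|\rd y$. We assume
\begin{equation}\tag{H}\label{H}
A_0\in L^\infty(\R),\qquad \sup\operatorname{supp}A_0=0,\qquad \liminf_{r\to\infty}\frac{|\hat A_0(r\bar d)|}{I(r)}>0 .
\end{equation}
The last condition is automatic for FKPP. For any $\alpha$, it holds if $A_0(x)=(a_0+o(1))|x|^m$ as $x\to0^-$, with $a_0\neq0$ and $m\ge0$, since the ratio then tends to $D^{-(m+1)/2}$. In particular, \eqref{H} holds for step data. It also holds for an open dense set of functions in $C([-l,0],\mathbb C)$, extended by zero.

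Near $x=\sigma$, the linear solution $\re^MG_t*A_0$ is approximately $\varrho\,\Gamma\,\re^{-r_*\bar d(x-\sigma)}$, where
\[
\Gamma(t)=\frac{\re^{\ri\alpha M}\hat A_0(r_*\bar d)}{\varrho\sqrt{4\pi dt}} .
\]
This exponential has modulus $\varrho$ at the point $X_*$, where its phase is $\theta_*$:
\begin{equation}\label{e:Xstar}
X_*(t)=\sigma+\frac{\log|\Gamma|}{r_*},\qquad \theta_*(t)=\arg\Gamma+\alpha\log|\Gamma| .
\end{equation}
Thus $X_*$ is an asymptotic form of the space-time memory curve used in \cite{GKV,AGGHS}. Put
\[
\lambda_0=(2D)^{-1/2},\qquad \lambda=\lambda_0\bar d,\qquad c=3\sqrt{D/2},\qquad \cL_\infty=d\partial_z^2+c\partial_z+1-\ri\alpha .
\]
In the variable $z=\sqrt\mu(x-X_*)$, the predicted profile solves
\begin{equation}\label{e:U}
\cL_\infty U=N(U),\qquad U\in L^\infty(\R),\qquad \lim_{z\to\infty}\re^{\lambda z}U(z)=1 .
\end{equation}
The solutions of $\cL_\infty U=0$ are spanned by $\re^{-\lambda z}$ and $\re^{-2\lambda z}$. A plane wave $R\re^{\ri kz}$, $R>0$, solves $\cL_\infty U=N(U)$ exactly when
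\begin{equation}\label{e:disp}
R^q=1-k^2,\qquad (\gamma-\alpha)k^2+ck-\alpha-\gamma=0 .
\end{equation}
The polynomial takes the values $\pm c-2\alpha$ at $k=\pm1$, and $c>2|\alpha|$. So it has exactly one root in $(-1,1)$, namely
\begin{equation}\label{e:kstar}
k_*=\frac{2\sqrt2\,(\alpha+\gamma)}{\sqrt{9+\alpha^2+8\gamma^2}+3\sqrt{1+\alpha^2}} .
\end{equation}
The wavenumber predicted in \cite{AGGHS} is $k_*\sqrt{\mu(t)}$.

\subsection{Bulk wavenumber}
For $\mu_0=0$, the local wavenumber in the wake is predicted in \cite{AGGHS} to solve
\[
k_t=(\gamma-\alpha)(k^2)_x,\qquad k(\sigma(t),t)=k_*\sqrt{\mu(t)} .
\]
Let $S=2\sqrt{2D}$ and $\beta=4(\alpha-\gamma)k_*/S$, and suppose $\beta<1$. The method of characteristics gives $k=\sqrt\mu\,K(x/\sigma)$, where
\begin{equation}\label{e:K}
K(\xi)=k_*\rho(\xi),\qquad (1-\beta)\rho^3+\beta\rho=\xi,\qquad \rho>0 .
\end{equation}
For $\xi>0$ the positive root is unique, smooth and increasing in $\xi$. Differentiating the cubic shows that
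\begin{equation}\label{e:Kode}
K-3\xi K'+\frac{8(\alpha-\gamma)}{S}KK'=0,\qquad K(1)=k_* .
\end{equation}

\section{Rigorous selection of FKPP and CGL fronts}\label{s:front}

For a threshold $\kappa>0$, define the front position $x_\kappa(t)=\sup\{x:|A(x,t)|\ge\kappa\varrho(t)\}$. All asymptotic statements refer to $t\to\infty$ with the parameters and the data fixed.

\begin{Theorem}\label{t:kpp}
Let $\epsilon>0$ and $\mu_0\in\R$. Let $u$ solve \eqref{e:kpp} with $0\le u_0\le1$ and $\sup\operatorname{supp}u_0=0$. Let $U$ be the FKPP wave of speed $3/\sqrt2$, normalized as in \eqref{e:U}. Then, for each $\kappa\in(0,1)$,
\[
\sup_{x\ge0}\big|u(x,t)-U\big(\sqrt\mu\,(x-X_*)\big)\big|\to0,\qquad x_\kappa(t)=X_*(t)+\frac{U^{-1}(\kappa)}{\sqrt{\mu(t)}}+o(t^{-1}).
\]
For $u_0=\mathbf 1_{x<0}$, the convergence is uniform on $\R$ and
\[
x_\kappa(t)=2\sqrt{tM}-\frac12\sqrt{\frac tM}\,\log(4\pi M)+\frac{U^{-1}(\kappa)}{\sqrt\mu}+O(t^{-3/2}).
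\]
\end{Theorem}

\begin{Theorem}\label{t:cgl}
Let $\epsilon>0$ and $\mu_0,\alpha,\gamma\in\R$. Let $A$ solve \eqref{e:cgl} with data satisfying \eqref{H}, and set
$a_*(z,t)=\mu^{-1/2}\re^{-\ri\theta_*}A(X_*+z/\sqrt\mu,\,t)$.
\begin{enumerate}
\item[(i)] Uniformly in $z\ge0$,
\[
|a_*(z,t)-\re^{-\lambda z}|\le C\re^{-5\lambda_0z/4}+o(t^{-1/2}).
\]
In particular, $x_\kappa(t)=X_*(t)+O(t^{-1/2})$ for every sufficiently small $\kappa>0$.
\item[(ii)] If $|\gamma|\le\sqrt3$, then \eqref{e:U} has a unique solution. Its modulus is strictly decreasing, and $|U|^2\to1-k_*^2$ and $U'/U\to\ri k_*$ as $z\to-\infty$. Moreover,
\[
\sup_{z\ge-\frac14\log t}\Big(|a_*(z,t)-U(z)|+|\partial_za_*(z,t)-U'(z)|\Big)=o(t^{-1/2}).
\]
\end{enumerate}
\end{Theorem}

By (ii), $\Im(A_x/A)=(k_*+o(1))\sqrt\mu$ whenever $z\to-\infty$ with $z\ge-\frac14\log t$. This is the predicted wavenumber selection. The range of parameters includes the values $(\alpha,\gamma)=(1,0.3)$ simulated in \cite{AGGHS}.

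\begin{Remark}
If $\mu_0=0$ and $A_0(x)\to a_0\ne0$ as $x\to0^-$, then the CGL front is at
\[
X_*(t)=\sqrt{2D\epsilon t^3}-\sqrt{\frac{D}{2\epsilon t}}\,\log\frac{2\pi\sqrt D\,\epsilon^2t^3}{|a_0|^2}+o(t^{-1/2}).
\]
For $\alpha=\gamma=0$ the CGL profile is $U(z)=(1+\re^{z/\sqrt2})^{-1}$.
\end{Remark}

We prove the two theorems together. We first show that the far tail is that of a linear solution. A weighted energy estimate then carries this information back to the interface. Below, $C$ and $c_1$ are positive constants that may change from line to line.

\subsection{A priori bounds}
For a real Lipschitz weight $\psi$, and in the absence of boundary terms, integration by parts gives
\begin{equation}\label{e:ibp}
\Re\Big(d\int\psi^2\bar ww_{xx}\Big)\le-\int\psi^2|w_x|^2+2\sqrt D\int|\psi\psi_x||w||w_x|\le D\int\psi_x^2|w|^2 .
\end{equation}
Let $\Lambda(x,t)=M(t)-x_+^2/(4Dt)$, where $x_+=\max(x,0)$.

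\begin{Lemma}\label{l:apriori}
The solution is global and satisfies
\begin{align}
|A(\cdot,t)|&\le C\,g_t*|A_0|&&\text{for }0<t\le1,\label{e:short}\\
|A(x,t)|&\le Ct^{1/2}\min\{1,\re^{\Lambda(x,t)}\}&&\text{for }t\ge1,\label{e:gauss}\\
|\partial_x^lA(x,t)|&\le C_0\,\varrho\,\mu^{l/2},\quad l=0,1,2,&&\text{for large }t.\label{e:univ}
\end{align}
The constant $C_0$ depends only on upper bounds for $|\alpha|$ and $|\gamma|$.
\end{Lemma}

\begin{proof}
For FKPP we have $0\le u\le1$. For CGL, fix a large $t_1$, let $\mu_1=\mu(t_1)$, and rescale $(x,t,A)$ to $(\sqrt{\mu_1}x,\mu_1t,A/\sqrt{\mu_1})$. Shift time so that $t_1$ becomes $3$. On $[0,3]$ we obtain \eqref{e:cgl} with $0\le\mu\le1$. Let $\psi=\re^{-|x-x_0|}$ and $Y=\int\psi^2|A|^2$. By \eqref{e:ibp} and Jensen's inequality,
\[
\tfrac12Y'+\tfrac12\int\psi^2|A_x|^2\le(2D+1)Y-Y^2 .
\]
Hence $Y\le C$ on $[1,3]$ and $\int_1^3\|A\|^2_{H^1(J)}\rd t\le C$ for every unit interval $J$, independently of the data. We also have $\|N(A)\|_{L^2(J)}\le C\|A\|_{L^2(J)}^2\|A\|_{H^1(J)}$ and
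\[
|G_s*f|(x)\le Cs^{-1/4}\sum_{n\in\mathbb Z}\re^{-|n|}\|f\|_{L^2(x+n,x+n+1)}\qquad(0<s\le2).
\]
Duhamel's formula from time $1$ now gives $|A|\le C$ on $[2,3]$. Parabolic regularity in the rescaled variables gives \eqref{e:univ} for both equations. The same estimates on bounded time intervals exclude blow-up.

Thus $|A|\le C\sqrt{1+t}$, and $A$ solves a linear equation $A_t=dA_{xx}+\mathcal VA$ with $|\mathcal V|\le C(1+t)$. Iterating Duhamel's formula and using $|G_t|=D^{1/4}g_t$, we find
\begin{equation}\label{e:dyson}
|A(\cdot,t)|\le C\,g_{t-s}*|A(\cdot,s)|\qquad\text{if }0<(t-s)(1+t)\le2 .
\end{equation}
This proves \eqref{e:short}. It also gives Gaussian decay as $x\to\infty$ on bounded time intervals, so we may use \eqref{e:ibp} with $\psi=\re^{rx}$, $r>0$. In both equations $\Re\mathcal V\le\mu_+$, and $\int_0^t\mu_+\le M+C$. Therefore
\[
\|\re^{rx}A(\cdot,t)\|_{L^2}\le Cr^{-1/2}\re^{M+Dr^2t}.
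\]
Apply the Cauchy--Schwarz inequality to \eqref{e:dyson} with $t-s=1/(1+t)$. This yields $|A|\le Ct^{1/4}r^{-1/2}\re^{M+Dr^2t-rx}$. For $x\ge0$, the choice $r=\max\{x/(2Dt),t^{-1/2}\}$ gives \eqref{e:gauss}. For $x<0$, \eqref{e:gauss} holds because $M$ is bounded below.
\end{proof}

\subsection{The leading edge}
Let $B$ solve $B_t=dB_{xx}+\mu B$ for $t\ge1$, with $B(\cdot,1)=A(\cdot,1)$. Write $\langle\cdot\rangle_r$ for the mean with respect to the probability measure $I(r)^{-1}\re^{ry}|A_0(y)|\rd y$. Since $0$ belongs to the support of $A_0$, we have $I(r)=\re^{-o(r)}$. Hence $\langle|y|^l\rangle_r\to0$ as $r\to\infty$ for every $l>0$, and
\[
\ell(t):=t^{-1/2}+\sup_{r_*/2\le r\le2r_*}\langle y^2\rangle_r^{1/2}\to0 .
\]
For step data, $\ell=O(t^{-1/2})$.

\begin{Lemma}\label{l:B}
Uniformly for $\sigma/2\le x\le2\sigma$, with $r=x/(2Dt)$ and $\nu=r\bar d$,
\[
B=\re^MG_t(x)\hat A_0(\nu)\big(1+O(\ell t^{-1/2})\big),\qquad \frac{B_x}B=-\nu+O(\ell t^{-1}),\qquad \frac{B_{xx}}B=\nu^2+O(\ell t^{-1/2}).
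\]
\end{Lemma}

\begin{proof}
Note that $r$ is comparable to $\sqrt t$. Duhamel's formula on $[0,1]$ gives
\begin{equation}\label{e:Bduh}
\re^{-M}B=G_t*A_0-\int_0^1\re^{-M(s)}\mu(s)^{2-q}\,G_{t-s}*N(A(\cdot,s))\rd s .
\end{equation}
With $y'=y-2Drs$, the kernel satisfies
\begin{equation}\label{e:ker}
\frac{G_{t-s}(x-y)}{G_t(x)}=\sqrt{\frac t{t-s}}\,\exp\Big(\nu y-d\nu^2s-\frac{y'^2}{4d(t-s)}\Big),\qquad \partial_x\log G_{t-s}(x-y)=-\nu+\frac{y'}{2d(t-s)} .
\end{equation}
The first expression has modulus at most $C\re^{ry-Dr^2s}$. So we need to estimate
\[
J_l=\int_0^1\!\!\int\re^{ry-Dr^2s}|y'|^l|N(A(y,s))|\rd y\rd s .
\]
By \eqref{e:short}, $|N(A(y,s))|\le C\re^{-y_+^2/(4Ds)}(g_s*|A_0|)(y)$. Also $\re^{ry-Dr^2s}g_s(y-y_0)=\re^{ry_0}g_s(y'-y_0)$. Hence
\[
J_l\le C\int\re^{ry_0}|A_0(y_0)|\int_0^1\!\!\int|y'|^lg_s(y'-y_0)\re^{-y_+^2/(4Ds)}\rd y\rd s\rd y_0 .
\]
This gives $J_4\le CI$ at once. For $l=0$ the $y$-integral is at most $1$. If $s\ge|y_0|/(Dr)$, splitting it at $y=Drs/2$ bounds it by $2\re^{-Dr^2s/16}$. Thus
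\[
J_0\le CI\big(\langle|y|\rangle_r/r+r^{-2}\big)\le CI\ell t^{-1/2},\qquad J_1+J_2\le C\sqrt{J_0(J_0+J_4)}\le CI\ell .
\]
The first term in \eqref{e:Bduh} equals $G_t(x)\big(\hat A_0(\nu)+O(I\ell^2/t)\big)$, and its corresponding moments of order $l=1,2$ are at most $I\ell^l$. Differentiating \eqref{e:Bduh} with the help of \eqref{e:ker}, we obtain
\[
|B-\re^MG_t\hat A_0(\nu)|+\sqrt t\,|B_x+\nu B|+|B_{xx}-\nu^2B|\le C\re^M|G_t|\,I\ell t^{-1/2}.
\]
The lemma follows, since $|\hat A_0(\nu)|\ge c_1I$ by \eqref{H}.
\end{proof}

By Lemma \ref{l:B}, $|B|$ is strictly decreasing on $[\sigma/2,2\sigma]$. Since $\re^MG_t(\sigma)=\re^{\ri\alpha M}(4\pi dt)^{-1/2}$, we also have
\[
B=\varrho\,\Gamma\,\re^{-r_*\bar d(x-\sigma)}\big(1+O(\ell t^{-1/2})\big)\qquad\text{for }|x-\sigma|\le1 .
\]
As $\log|\Gamma|=o(\sqrt t)$, there are smooth real functions $X(t)=\sigma+o(1)$ and $\theta(t)$ with $B(X,t)=\varrho\re^{\ri\theta}$. They satisfy
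\begin{equation}\label{e:XX}
\sqrt\mu\,|X-X_*|+|\re^{\ri\theta}-\re^{\ri\theta_*}|=O(\ell t^{-1/2}).
\end{equation}
We pass to the variables
\[
z=\sqrt\mu\,(x-X),\qquad\tau=M(t),\qquad A=\varrho\re^{\ri\theta}a(z,\tau),\qquad B=\varrho\re^{\ri\theta}b(z,\tau).
\]
By \eqref{e:univ}, $a$, $a_z$ and $a_{zz}$ are bounded. The equations become
\begin{equation}\label{e:a}
a_\tau=\cL a-N(a),\qquad b_\tau=\cL b,\qquad \cL=d\partial_z^2+(\tilde c-hz)\partial_z+1-\ri\tilde\omega-(q-1)h,
\end{equation}
with $\tilde c=X'/\sqrt\mu$, $\tilde\omega=\theta'/\mu$ and $h=\epsilon/(2\mu^2)$.

Choose a nonincreasing function $\ell_1\ge\ell+|X-\sigma|$ with $\ell_1\to0$ and $\ell_1(t/2)\le2\ell_1(t)$. Set
\[
\cE=|\mu_0|t^{-1}+\ell_1t^{-3/2},\qquad L=\sqrt t,\qquad \eta=\tfrac54\lambda_0 .
\]
Then $t^{-2}\le\cE\le C/t$. Since $M/(t\mu)=\frac12+\mu_0/(2\mu)$, we have $\nu/\sqrt\mu=\lambda+O(\cE(1+|z|))$. Lemma \ref{l:B} and $b(0,\tau)=1$ give
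\begin{equation}\label{e:b}
|b-\re^{-\lambda z}|+|b_z+\lambda\re^{-\lambda z}|\le C\cE(1+z^2)\re^{-\lambda_0z}\qquad(0\le z\le L+3),
\end{equation}
as well as $b_{zz}(0,\tau)=\lambda^2+O(\cE)$. Taking real and imaginary parts of $(\cL b)(0,\tau)=0$, we find
\begin{equation}\label{e:c}
\tilde c=c+O(\cE),\qquad\tilde\omega=\alpha+O(\cE).
\end{equation}

\begin{Lemma}\label{l:tail}
For large $t$, we have $\re^{\eta z}|a-b|\le\re^{-c_1\sqrt t}$ if $|z-L|\le3$, and $|a|\le\re^{-c_1\sqrt t}$ if $z\ge L-3$.
\end{Lemma}

\begin{proof}
By \eqref{e:gauss}, $|\mu^{2-q}N(A)|(y,s)\le Ct^3\re^{3\Lambda(y,s)/2}$ for $1\le s\le t$. For every $r\ge0$ we have $-3y_+^2/(8Ds)\le-ry+\frac23Dr^2s$. Insert this in Duhamel's formula and optimize over $r$. For $x\ge0$ this gives
\[
|A-B|(x,t)\le Ct^3\int_1^t\exp\Big(M(t)+\tfrac12M(s)-\frac{x^2}{4D(t-s/3)}\Big)\rd s .
\]
Put $p=s/t$, so that $M(s)=p^2M(t)+\mu_0tp(1-p)$. With $M=M(t)$ and $\Lambda=\Lambda(x,t)$, the exponent equals
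\[
\frac{3\Lambda}{3-p}-p(1-p)\Big(\frac{2-p}{2(3-p)}M-\frac{\mu_0t}2\Big)\le\frac{3\Lambda}{3-p}-\frac{p(1-p)}5M
\]
for large $t$. Suppose $\Lambda\le0$. The right side is at most $7\Lambda/5$ for $p\ge6/7$, and at most $\Lambda-c_1t$ for $1/t\le p\le6/7$. Hence
\[
|A-B|\le Ct^4\big(\re^{7\Lambda/5}+\re^{\Lambda-c_1t}\big).
\]
Because $X=\sigma+o(1)$, we have $\Lambda=-(\lambda_0+o(1))L$ for $|z-L|\le3$. The first claim follows from $7/5>5/4$. The second follows from \eqref{e:gauss} and the monotonicity of $\Lambda$ in $x$.
\end{proof}

\subsection{The weighted estimate}
The gap created by the excess speed is
\begin{equation}\label{e:gap}
D\eta^2-c\eta+1=\tfrac{25}{32}-\tfrac{15}8+1=-\tfrac3{32}.
\end{equation}
We call $N$ \emph{monotone} if $\Re\big[\overline{(a_1-a_2)}(N(a_1)-N(a_2))\big]\ge0$ for all $a_1,a_2$. This holds for FKPP. It holds for CGL when $|\gamma|\le\sqrt3$, since the derivative of $N$ satisfies
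\[
\Re\big[\bar w\,N'(a)w\big]=2|a|^2|w|^2+\Re\big[(1+\ri\gamma)a^2\bar w^2\big]\ge\big(2-\sqrt{1+\gamma^2}\big)|a|^2|w|^2 .
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $z\le0$ and $\chi=1$ on $z\ge1$.

If $U$ solves \eqref{e:U}, then $U'$ and $U''$ are bounded. Moreover $N(U)=O(\re^{-2\lambda_0z})$, so variation of constants gives
\begin{equation}\label{e:W}
W:=U-\chi\re^{-\lambda z},\qquad |W|+|W'|\le C\min\{1,\re^{-3\lambda_0z/2}\}.
\end{equation}

\begin{Lemma}\label{l:weight}
For large $t$ the following hold.
\begin{enumerate}
\item[(a)] For every $\gamma$, we have $\int_{-\infty}^L\re^{2\eta z}|a-\chi b|^2\rd z\le C$, and $|a-\chi b|\le C\re^{-\eta z}$ for $z\le L-2$.
\item[(b)] If $N$ is monotone and $U$ solves \eqref{e:U}, then $|a-U|+|a_z-U'|\le C\cE(1+\re^{-\eta z})$ on $\R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $W=0$ in case (a), and $W$ as in \eqref{e:W} in case (b). Let $a_1=W+\chi b$ and $w=a-a_1$. Then
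\begin{equation}\label{e:w}
w_\tau=\cL w-\big(N(a)-N(a_1)\big)+f,\qquad f=\cL W+[\cL,\chi]b-N(a_1).
\end{equation}
In case (a), \eqref{e:b} gives $|f|\le C\re^{-2\lambda_0z}\mathbf 1_{z\ge0}$ for $z\le L+1$. In case (b),
\[
f=(\cL-\cL_\infty)W+\big([\cL,\chi]b-[\cL_\infty,\chi]\re^{-\lambda z}\big)+N(U)-N\big(U+\chi(b-\re^{-\lambda z})\big).
\]
By \eqref{e:b}, \eqref{e:c} and \eqref{e:W}, this gives $|f|\le C\cE(1+z^2)\min\{1,\re^{-3\lambda_0z/2}\}$ for $z\le L+1$. So $\re^{\eta z}f$ is bounded in $L^2\cap L^\infty(-\infty,L+1)$ by $C\varepsilon_0$, where $\varepsilon_0=1$ in case (a) and $\varepsilon_0=\cE$ in case (b).

Let $\psi=\re^{\eta z}\chi(L+1-z)$ and $E=\int\psi^2|w|^2$. By \eqref{e:ibp},
\[
\Re\int\psi^2\bar w\,\cL w\le\int\Big(D\psi_z^2-(\tilde c-hz)\psi\psi_z+(1+h/2)\psi^2\Big)|w|^2 .
\]
For $z\le L$ we have $hz\le hL\to0$. By \eqref{e:c} and \eqref{e:gap}, the bracket is at most $-\psi^2/16$ there. On $[L,L+1]$, Lemma \ref{l:tail} and \eqref{e:W} give $\re^{\eta z}|w|\le C\re^{-c_1\sqrt t}$. This controls all terms produced by the cutoff, including $\psi_\tau$.

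In case (b) the nonlinear term has a favorable sign. In case (a), Young's inequality gives
\[
-\Re\big[\bar w(N(a)-N(a_1))\big]\le-|a|^{q+2}+C\big(|a|^{q+1}|a_1|+|a||a_1|^{q+1}+|a_1|^{q+2}\big)\le C|a_1|^{q+2},
\]
and $\int\psi^2|a_1|^{q+2}\le C$ because $2\eta<3\lambda_0$. In both cases,
\[
\frac{\mathrm dE}{\mathrm d\tau}\le-\frac1{16}E+C\varepsilon_0^2 .
\]
Since $\cE(t/2)\le C\cE(t)$, Gronwall's inequality gives $E\le C\varepsilon_0^2$.

On $|z|\le L$, \eqref{e:w} is a linear parabolic system for $w$ with constant principal part, bounded coefficients and source $f$. Interior estimates on unit cylinders give $|w|+|w_z|\le C\varepsilon_0\re^{-\eta z}$ for $|z|\le L-2$. For $z\le-L+2$ this bound is trivial, because $w$ and $w_z$ are bounded. This proves (a). With \eqref{e:b}, it proves (b) for $z\le L-2$. For $z\ge L-2$, use Lemma \ref{l:tail} and interpolate with the bound on $a_{zz}$.
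\end{proof}

\subsection{The selected front}

\begin{Lemma}\label{l:U}
If $N$ is monotone, then \eqref{e:U} has a unique solution. Its modulus is strictly decreasing, and $|U|^q\to1-k_*^2$ and $U'/U\to\ri k_*$ as $z\to-\infty$.
\end{Lemma}

\begin{proof}
\emph{Existence and uniqueness.} By parabolic compactness and \eqref{e:c}, along some sequence $\tau_n\to\infty$ the functions $a(z,\tau_n+s)$ converge locally uniformly. The limit $a_\infty$ is a bounded solution of $a_s=\cL_\infty a-N(a)$ on $\R^2$. By Lemma \ref{l:weight}(a) and \eqref{e:b}, $\re^{\eta z}(a_\infty-\chi\re^{-\lambda z})$ is bounded in $L^2\cap L^\infty$, uniformly in $s$.

Let $w$ be the difference of two solutions with these properties. Use \eqref{e:ibp} with $\psi=\re^{\eta z}\chi(n-z)$, together with \eqref{e:gap} and monotonicity. Integrate in time and let $n\to\infty$. The cutoff terms vanish by dominated convergence, so
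\[
\|\re^{\eta z}w(\cdot,s)\|_{L^2}\le\re^{-3(s-s')/32}\|\re^{\eta z}w(\cdot,s')\|_{L^2}\qquad(s'<s).
\]
Letting $s'\to-\infty$ gives $w=0$. Applied to time translates of $a_\infty$, this shows that $a_\infty$ is stationary, and hence solves \eqref{e:U}. By \eqref{e:W}, it also gives uniqueness.

\emph{Monotonicity of the modulus.} Suppose $|U(z_1)|=|U(z_2)|$ with $z_1\ne z_2$. Choose $\phi$ so that $w=U(\cdot+z_1)-\re^{\ri\phi}U(\cdot+z_2)$ vanishes at $0$. Multiply the equation for $w$ by $\re^{2\eta z}\bar w$ and integrate over $(-\infty,0)$. There are no boundary terms, so
\[
0\le-\tfrac3{32}\int_{-\infty}^0\re^{2\eta z}|w|^2 .
\]
Thus $w=0$ on $(-\infty,0]$, and on $\R$ by uniqueness for the ODE. Then $|U|$ is periodic, which contradicts \eqref{e:U}. So $|U|$ is injective, hence strictly decreasing, and it has a limit $R_*>0$ at $-\infty$.

\emph{The limit at $-\infty$.} Any $C^2_{\rm loc}$ limit of translates $U(\cdot+z_n)$, $z_n\to-\infty$, has the form $R_*\re^{\ri\phi(z)}$, with
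\[
d(\ri\phi''-\phi'^2)+\ri c\phi'+1-\ri\alpha=(1+\ri\gamma)R_*^q .
\]
Multiply by $\bar d$ and take the real part. This shows that $D\phi'^2-\alpha c\phi'$ is constant, so $\phi'$ is constant. By \eqref{e:disp}, $\phi'=k_*$ and $R_*^q=1-k_*^2$.
\end{proof}

\subsection{Proof of Theorems \ref{t:kpp} and \ref{t:cgl}}
Define $a_*$ for both equations as in Theorem \ref{t:cgl}, with $\varrho$ in place of $\sqrt\mu$ as the amplitude. By \eqref{e:XX} and \eqref{e:univ},
\begin{equation}\label{e:aa}
\|a_*-a\|_{C^1(\R)}=O(\ell t^{-1/2})=o(t^{-1/2}).
\end{equation}
Lemmas \ref{l:tail} and \ref{l:weight}(a) and estimate \eqref{e:b} give $|a-\re^{-\lambda z}|\le C\re^{-\eta z}+C\cE$ for $z\ge0$. This proves the estimate in Theorem \ref{t:cgl}(i). It follows that, for some fixed $z_1$,
\[
\tfrac12\re^{-\lambda_0z}-o(1)\le|a_*|\le\tfrac32\re^{-\lambda_0z}+o(1)\qquad(z\ge z_1).
\]
So $\sqrt\mu(x_\kappa-X_*)$ is bounded whenever $\kappa<\frac12\re^{-\lambda_0z_1}$. Part (ii) follows from Lemmas \ref{l:weight}(b) and \ref{l:U}. Indeed $\eta<1$, so $\cE\re^{-\eta z}\le Ct^{-3/4}$ for $z\ge-\frac14\log t$.

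For FKPP, $U$ is the classical monotone wave, and $U'<0$. Lemma \ref{l:weight}(b) and \eqref{e:aa} give $a_*-U=O(\ell t^{-1/2})$ on each half-line $z\ge-R$. Hence
\[
x_\kappa=X_*+U^{-1}(\kappa)/\sqrt\mu+O(\ell t^{-1}).
\]
For $x_1\ge0$, the comparison principle on $x>x_1$ gives $u(2x_1-x,t)\ge u(x,t)$. So $u$ is nonincreasing on $x\ge0$. Since $u\le1=U(-\infty)$, the convergence is uniform on $x\ge0$. For step data, $u$ is monotone on $\R$, $\ell=O(t^{-1/2})$, $r_*=\sqrt{M/t}$ and $\Gamma=(4\pi M)^{-1/2}$. This gives the last statement of Theorem \ref{t:kpp}.\qed

\section{Rigorous wavenumber modulation in the wake}\label{s:wake}

Theorem \ref{t:cgl} describes a layer of logarithmically many wavelengths behind the interface. We now treat the macroscopic wake, across which the wavenumber changes by an amount comparable to itself.

\begin{Theorem}\label{t:wake}
For every $\delta\in(0,1)$ there is $\alpha_0>0$ with the following property. Let $|\alpha|,|\gamma|\le\alpha_0$, $\epsilon>0$ and $\mu_0=0$, and let $A$ solve \eqref{e:cgl} with data satisfying \eqref{H}. Then, for large $t$, $A$ has no zeros in $\delta\sigma(t)\le x\le X_*(t)$. On this interval,
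\[
\Big|\frac{A_x}{\sqrt\mu\,A}-\ri K\Big(\frac x\sigma\Big)\Big|+\Big|\frac{|A|^2}\mu-1+K\Big(\frac x\sigma\Big)^2\Big|=O\Big(t^{-1/3}+\re^{-\sqrt\mu\,(X_*-x)/2}\Big),
\]
where $K$ is the Burgers profile \eqref{e:K}.
\end{Theorem}

We build an approximate solution, derive a pointwise inequality for a relative energy, and integrate it against a moving weight. Since $\mu_0=0$, we have
\[
h=\frac1{4\tau},\qquad \sqrt\mu\,\sigma=S\tau,\qquad c=\tfrac34S,\qquad \frac{c_1}\tau\le\cE=o(\tau^{-3/4}).
\]
Put $\xi=1+z/(S\tau)$. Then $\xi=x/\sigma+o(t^{-3/2})$ and $c-hz=S(1-\xi/4)$. For $0<\xi\le1$ we have $|K|\le|k_*|\le\alpha_0$.

In this section $\tau$ is large and $\alpha_0$ is small. Constants $C$ depend only on $\delta$. Constants $C'$, and those implied by $O(\cdot)$, may also depend on $\alpha,\gamma,\alpha_0,\epsilon$ and $A_0$.

\subsection{Approximate solution}
The pair $(\log|U|,U'/U)\in\R\times\mathbb C$ solves an autonomous ODE. By Lemma \ref{l:U}, it tends to the equilibrium $(\log R_*,\ri k_*)$ as $z\to-\infty$. At $\alpha=\gamma=0$ the linearization there is $y''+cy'-2y=0$, $k'=-ck$, with eigenvalues $1/\sqrt2$, $-2\sqrt2$ and $-3/\sqrt2$. For small $\alpha_0$ the equilibrium is therefore hyperbolic, with a single unstable eigenvalue, which exceeds $1/2$. The orbit lies in the unstable manifold. Hence, for some constant $\phi_*$,
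\[
U=R_*\re^{\ri k_*z+\ri\phi_*+\Psi^{\rm in}(z)},\qquad|\partial_z^l\Psi^{\rm in}|\le C'\re^{z/2}\quad(z\le0,\ l\le3).
\]
For a function $\Psi(z,\tau)$, the residual of $\re^\Psi$ in \eqref{e:a} is $\re^\Psi\cR[\Psi]$, where
\[
\cR[\Psi]=\Psi_\tau-d(\Psi_{zz}+\Psi_z^2)-(\tilde c-hz)\Psi_z-1+\ri\tilde\omega+h+(1+\ri\gamma)\re^{2\Re\Psi}.
\]
We take
\[
\Psi=\Psi^{\rm out}+\Psi^{\rm in},\qquad \Psi^{\rm out}=\ri S\tau\int_1^\xi K+\tfrac12\log(1-K^2)+\frac{p_1(\xi)}\tau ,
\]
and write $\varsigma=\tau^{-1}+\re^{z/4}$.

\begin{Lemma}\label{l:res}
There is a smooth real function $p_1$ such that $\cR=\cR[\Psi]$ satisfies $|\Re\cR|+|\cR_z|\le C'\cE\varsigma$ for $\delta/4\le\xi\le1$.
\end{Lemma}

\begin{proof}
First replace $(\tilde c,\tilde\omega)$ by $(c,\alpha)$. Then $\cR[\Psi^{\rm out}]$ is a smooth function of $(\xi,1/\tau)$. Its term of order $\tau^0$ is
\[
\ri\Big(S\int_1^\xi K-\tfrac34S\xi K+(\alpha-\gamma)K^2+\alpha+\gamma\Big).
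\]
This vanishes at $\xi=1$ by \eqref{e:disp}, and its derivative vanishes by \eqref{e:Kode}. The coefficient of $\tau^{-1}$ has the form $f_1(\xi)+2(1+\ri\gamma)(1-K^2)p_1$, with $f_1$ independent of $p_1$. We choose $p_1$ to cancel its real part. Since $\partial_z=(S\tau)^{-1}\partial_\xi$, both $\Re\cR[\Psi^{\rm out}]$ and $\partial_z\cR[\Psi^{\rm out}]$ are then $O(\tau^{-2})$. Restoring $\tilde c$ and $\tilde\omega$ adds $(c-\tilde c)\Psi_z^{\rm out}+\ri(\tilde\omega-\alpha)$. By \eqref{e:c}, its real part and its $z$-derivative are $O(\cE/\tau)$.

Next, $\cR[\Psi]-\cR[\Psi^{\rm out}]$ equals
\[
-d\big(\Psi^{\rm in}_{zz}+(\Psi^{\rm in}_z)^2+2\Psi^{\rm out}_z\Psi^{\rm in}_z\big)-(\tilde c-hz)\Psi_z^{\rm in}+(1+\ri\gamma)\re^{2\Re\Psi^{\rm out}}\big(\re^{2\Re\Psi^{\rm in}}-1\big).
\]
Both $U$ and $R_*\re^{\ri k_*z}$ solve $\cL_\infty U=N(U)$. So this expression vanishes if $\Psi_z^{\rm out}$, $\re^{2\Re\Psi^{\rm out}}$ and $\tilde c-hz$ are replaced by $\ri k_*$, $R_*^2$ and $c$. These replacements change the coefficients, and their $z$-derivatives, by $O(\cE(1+|z|))$. Hence the expression and its $z$-derivative are $O(\cE\re^{z/4})$.
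\end{proof}

\subsection{A local energy inequality}
Choose $z_0>0$ so that $|\Psi^{\rm in}|+|\Psi_z^{\rm in}|\le1$ for $z\le-z_0$. On $\Omega=\{\xi\ge\delta/4,\ z\le-z_0\}$, define
\[
w=a\re^{-\Psi},\qquad n=1-|w|^2,\qquad j=\Im(\bar ww_z),\qquad\zeta=(1-K^2)n-2Kj .
\]
The quantity $\zeta$ measures the failure of the amplitude to be slaved to the wavenumber. The energy density, the dissipation and the transport velocity are
\[
F=|w_z|^2+\tfrac12\zeta^2,\qquad\cD=|w_{zz}|^2+\zeta^2+n_z^2,\qquad V=\tilde c-hz+2(\gamma-\alpha)K .
\]
By \eqref{e:univ}, $|w|+|w_z|\le C$ on $\Omega$. Hence $F\le C$ and $n^2+n_z^2\le CF$. We also have $V_z=O(1/\tau)$ and
\begin{equation}\label{e:zz}
\zeta_z=(1-K^2)n_z-2K\Im(\bar ww_{zz})+O(\sqrt F/\tau).
\end{equation}
The next lemma does not require $F$ to be small or $w$ to be nonzero.

\begin{Lemma}\label{l:local}
There are functions $P$ and $J$ on $\Omega$, with $|J|\le C\sqrt F|P|+C\alpha_0F$, such that
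\begin{equation}\label{e:local}
F_\tau-VF_z\le J_z-\tfrac12|P|^2-\tfrac14\alpha_0\cD+C\alpha_0F^2+C'\varsigma(F+\cE^2).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{e:a},
\[
w_\tau=dw_{zz}+(2d\Psi_z+\tilde c-hz)w_z+(1+\ri\gamma)\re^{2\Re\Psi}nw-\cR w .
\]
Here $\Psi_z=\ri K+O(\varsigma)$ and $\re^{2\Re\Psi}=1-K^2+O(\varsigma)$. Multiplying $\bar ww_z=-\frac12n_z+\ri j$ by $w$ gives $\ri jw=(1-n)w_z+\frac12n_zw$. We substitute $(1-K^2)n=\zeta+2Kj$ and use this identity to obtain
\begin{gather*}
w_\tau-Vw_z=P-\cR w,\\
P=dw_{zz}+(1+\ri\gamma)\zeta w+\ri(1+\ri\gamma)K(2nw_z-n_zw)+O(\varsigma\sqrt F).
\end{gather*}
With $H=w_{zz}+\zeta w$, it follows that
\begin{equation}\label{e:PH}
|P-H|^2\le C\alpha_0^2(\cD+F^2)+C'\varsigma F .
\end{equation}

Now apply $\partial_\tau-V\partial_z$ to $F$. Derivatives falling on $V$ or $K$ contribute $O(F/\tau)$. Since $F$ is invariant under constant phase rotations, $\cR$ enters only through $\Re\cR$ and $\cR_z$. By Lemma \ref{l:res}, it contributes $O(\sqrt F\cE\varsigma)$. Up to these errors, $F_\tau-VF_z$ equals
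\begin{align*}
&2\Re(\bar w_zP_z)-2(1-K^2)\zeta\Re(\bar wP)-2K\zeta\Im(\bar Pw_z+\bar wP_z)\\
&\qquad=\partial_zJ_1-2\Re(\bar HP)+2K^2\zeta\Re(\bar wP)+2(K\zeta)_z\Im(\bar wP)-4K\zeta\Im(\bar Pw_z),
\end{align*}
where $J_1=2\Re(\bar w_zP)-2K\zeta\Im(\bar wP)$. By \eqref{e:zz}, the last three terms are bounded by $(C\alpha_0\sqrt\cD+C'\sqrt F/\tau)|P|$. We also have $-2\Re(\bar HP)=|P-H|^2-|H|^2-|P|^2$. With \eqref{e:PH}, this gives
\begin{equation}\label{e:loc1}
F_\tau-VF_z\le\partial_zJ_1-|H|^2-\tfrac12|P|^2+C\alpha_0^2(\cD+F^2)+C'\varsigma(F+\cE^2).
\end{equation}
Finally, $2\Re(\bar ww_{zz})=-n_{zz}-2|w_z|^2$, so
\[
|H|^2=|w_{zz}|^2+\zeta^2+\zeta_zn_z-n\zeta^2-2\zeta|w_z|^2-(\zeta n_z)_z .
\]
The fourth and fifth terms are together bounded by $C|\zeta|F\le\frac14\zeta^2+CF^2$. By \eqref{e:zz}, for small $\alpha_0$,
\[
|H|^2\ge\tfrac12\cD-CF^2-C'F/\tau-(\zeta n_z)_z .
\]
Insert this in \eqref{e:loc1} after replacing $-|H|^2$ by the larger quantity $-\alpha_0|H|^2$. For small $\alpha_0$ we obtain \eqref{e:local}, with $J=J_1+\alpha_0\zeta n_z$.
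\end{proof}

\subsection{Proof of Theorem \ref{t:wake}}
\emph{The weight.} Fix a large final time $\tau_1$, put $\tau_0=(\delta/8)^{4/3}\tau_1$, and work on $[\tau_0,\tau_1]$. Let $z=s(\tau)$ be the curve
\[
\xi=\tfrac12\delta+2(\tau_0/\tau)^{3/4}.
\]
It starts ahead of the front, stays in $\xi\ge\delta/2$, and ends at $\xi=3\delta/4$. It satisfies $s'+c-hs=v$, where $v=\frac38S\delta$. For $\vartheta\in(0,\frac14]$ and $z_1\ge z_0$, to be chosen below, define on $z\le-z_1$
\[
m=m_1m_2,\qquad m_1=\frac1{1+\re^{-\vartheta(z-s)}},\qquad m_2=1+\re^{\vartheta(z+z_1)} .
\]
Then $m\le2$ and
\begin{equation}\label{e:mz}
\vartheta\big(1-m_1+\tfrac12\re^{\vartheta(z+z_1)}\big)\le m_z/m\le2\vartheta .
\end{equation}
For small $\alpha_0$ and large $\tau$, we have $V\ge v/2$ and $s'+V\ge v/2-h(z-s)$. Since $(z-s)\partial_zm_1\le m_1$, this implies
\begin{equation}\label{e:mt}
m_\tau-Vm_z\le-\tfrac12v\,m_z+hm .
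\end{equation}

Let $\phi$ be a cutoff with bounded first derivatives. We take $\phi=1$ where $\xi\ge\delta/3$ and $z\le-z_1-1$, and $\phi=0$ where $\xi\le\delta/4$ or $z\ge-z_1$. On the left transition layer, $m$ is exponentially small in $\tau$. On the right transition layer, Lemma \ref{l:weight}(b) gives $w=\re^{\ri\phi_*}+O(\cE)$ in $C^1$. Therefore
\begin{equation}\label{e:layer}
\int_{\{0<\phi<1\}}mF\rd z\le C''\cE^2 .
\end{equation}
Here and below, $C''$ may also depend on $\vartheta$ and $z_1$.

\emph{The energy estimate.} Set
\[
E=\int m\phi^2F,\qquad Z=\int m_z\phi^2F,\qquad Y=\int m\phi^2\cD .
\]
Multiply \eqref{e:local} by $m\phi^2$ and integrate. By \eqref{e:mz} and \eqref{e:layer}, the flux term satisfies
\[
-\int(m\phi^2)_zJ\le\tfrac12\int m\phi^2|P|^2+C(\vartheta+\alpha_0)Z+C''\cE^2 .
\]
By \eqref{e:mz}, $\int m\phi^2\re^{z/4}F\le2\vartheta^{-1}\re^{-z_1/4}Z$. The domain has length at most $S\tau$, so $\int m\phi^2\varsigma\le C$. Using \eqref{e:mt}, we obtain
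\begin{equation}\label{e:E1}
\frac{\mathrm dE}{\mathrm d\tau}\le-\Big(\frac v2-C(\vartheta+\alpha_0)-\frac{C'\re^{-z_1/4}}\vartheta\Big)Z-\frac{\alpha_0}4Y+C\alpha_0\int m\phi^2F^2+C''\Big(\frac E\tau+\cE^2\Big).
\end{equation}

It remains to bound the term with $F^2$. Where $m_1\le\frac12$, we use $F\le C$ and $m\le2m_z/\vartheta$. Where $m_1\ge\frac12$ and $\phi=1$, we use $mF^2\le2(mF)^2$. With \eqref{e:layer}, this gives
\[
\int m\phi^2F^2\le C\vartheta^{-1}Z+2E\sup_z(m\phi^2F)+C''\cE^2 .
\]
By \eqref{e:zz}, $|F_z|\le C\sqrt{F\cD}+C'F/\tau$. Integrating $|(m\phi^2F)_z|$, we find
\[
\sup_z(m\phi^2F)\le Z+C\sqrt{EY}+C''(E/\tau+\cE^2).
\]
So, as long as $E\le1$,
\[
C\alpha_0\int m\phi^2F^2\le C\alpha_0\vartheta^{-1}Z+\tfrac14\alpha_0Y+C''(E^3+E/\tau+\cE^2).
\]
We now choose $\vartheta$ small and then $\alpha_0$ small, both depending only on $\delta$. After that we choose $z_1$ large. With these choices the total coefficient of $Z$ in \eqref{e:E1} is negative, and
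\begin{equation}\label{e:E2}
\frac{\mathrm dE}{\mathrm d\tau}\le C''\Big(\frac E\tau+E^3+\cE^2\Big)\qquad\text{as long as }E\le1 .
\end{equation}

\emph{Conclusion.} Since $s(\tau_0)\ge S\tau_0$, we have $E(\tau_0)\le C''\re^{-\vartheta S\tau_0}$. While $E\le\tau_0^{-1/2}$, the cubic term in \eqref{e:E2} is at most $E/\tau_0$. The ratio $\tau_1/\tau_0$ is fixed, so Gronwall's inequality gives
\[
E\le C''\tau_0\sup_{[\tau_0,\tau_1]}\cE^2=o(\tau_0^{-1/2}).
\]
By continuity, this bound holds on all of $[\tau_0,\tau_1]$ when $\tau_1$ is large.

At time $\tau_1$, we have $m\phi^2\ge\frac12$ on the interval $\{\xi\ge3\delta/4,\ z\le-z_1-1\}$. There, the $L^2$ norms of $w_z$ and $n$ are $o(t^{-1/2})$. Both functions are uniformly Lipschitz by \eqref{e:univ}, so interpolation gives $|w_z|+|n|=O(t^{-1/3})$. In particular $w\neq0$, and
\begin{align*}
\frac{a_z}a&=\Psi_z+\frac{w_z}w=\ri K(\xi)+O(t^{-1/3}+\re^{z/2}),\\
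|a|^2&=\re^{2\Re\Psi}(1-n)=1-K(\xi)^2+O(t^{-1/3}+\re^{z/2}).
\end{align*}
For $-z_1-1\le z\le1$, the same bounds hold by Lemma \ref{l:weight}(b), because $U$ has no zeros. Since $\xi=x/\sigma+o(t^{-3/2})$ and $z=\sqrt\mu(x-X_*)+o(1)$, the theorem follows.\qed

\section{Discussion}\label{s:disc}

We have shown that the linearized equation determines the position of the ramped FKPP and CGL fronts to within their width. When the nonlinearity is monotone, it determines the position and phase to higher accuracy, and with them the wavenumber. For weak dispersion, this wavenumber is carried through the wake by the inviscid Burgers equation. The proofs rely on the gap \eqref{e:gap}, which closes at the frozen spreading speed $2\sqrt D$. They do not address selection for constant $\mu$.

Several restrictions remain. Hypothesis \eqref{H} excludes Gaussian data, and for $\alpha\ne0$ it can fail for data that vanish to infinite order at the edge of their support. For $|\gamma|>\sqrt3$ we locate the front but do not prove convergence of its profile. Theorem \ref{t:wake} assumes $\mu_0=0$, and its constant $\alpha_0$ is not explicit, so we do not claim that it covers $(\alpha,\gamma)=(1,0.3)$. It also says nothing about the region $x=o(\sigma)$, where defects created at early times may persist. We expect the Burgers law to extend to all parameters for which the wave trains in the wake are stable and the front attracts.

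Finally, our results concern $t\to\infty$ at fixed $\epsilon$. It would be interesting to make them uniform as $\epsilon\to0$, so as to describe the onset of delayed invasion. It would also be interesting to extend them to the Swift--Hohenberg and Cahn--Hilliard equations simulated in \cite{AGGHS}.

\end{document}
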